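\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{defn}[equation]{Definition}

\numberwithin{equation}{section}

\newcommand{\claim}{\smallskip\noindent{\bf Claim:\ }}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Harmonic algebraic curves and the integer grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martin, Savitt and Singer showed that every basketball of order $n$ is realized by two harmonic curves attached to a monic polynomial of degree $n$, crossing at any prescribed angle $\eps\in(0,\pi/2]$. We prove that the roots of the polynomial can be taken to be Gaussian integers of absolute value $O(n/\eps)$, and that this is optimal up to an absolute constant whenever $n\ge 1/\eps$. The same bounds hold for any finite number of curves. Along the way, we show that every basketball comes from a polynomial whose roots are the centers of a connected packing of unit disks.
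\end{abstract}

\maketitle

%=========================================================
\section*{Introduction}

In his thesis of 1799, Gauss located the roots of a complex polynomial $f$ by intersecting the curves $\Re f=0$ and $\Im f=0$. These are two members of the family
$$C_\theta(f)=\{z:\ \Im(e^{-i\theta}f(z))=0\},\qquad \theta\in\R/\pi\Z .$$
If $f$ is monic of degree $n$, a nonsingular member of the family consists of $n$ disjoint arcs, which pair off its $2n$ asymptotic directions in a noncrossing matching. Two nonsingular members $C_\alpha(f)$, $C_\beta(f)$ with $0\le\alpha<\beta<\pi$ meet only at the roots, where they cross at the angle
$$\eps=\min(\beta-\alpha,\ \pi-\beta+\alpha).$$
Each pair in the first matching thus crosses exactly one pair in the second. Martin, Savitt and Singer \cite{MSS} named such a configuration a \emph{basketball of order $n$}. Their Inverse Basketball Theorem \cite[Theorem~3.1]{MSS} says that for any $\alpha$ and $\beta$, every basketball is obtained from some $f$.

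The qualitative side of this theorem is now well understood. Savitt \cite{Savitt} extended it to any finite set of angles, and to the \emph{necklaces} that describe the whole family of curves. Singular curves were treated by Eremenko, Jakobson and Nadirashvili \cite{EJN}, by Bergeron \cite{Bergeron}, and by A'Campo \cite{ACampo}, who also proved that the polynomials with a given picture form a contractible set. Dougherty and McCammond \cite{DM} built a cell structure on a compactified space of polynomials with the basketballs as its vertices.

We ask how much room a realization needs. The constructions in \cite{MSS,Savitt} place each new root sufficiently far from all the earlier ones, and the one in \cite{ACampo} uses uniformization. They come with no estimates, and we know of no earlier work bounding the size of a realization. For planar graphs the analogous question has a classical answer: a planar graph on $n$ vertices has a straight-line drawing on a grid of side $O(n)$ \cite{FPP}. The vertices of Gauss's picture are the roots, so let $G(n;\alpha,\beta)$ be the least $D$ such that every basketball of order $n$ is realized, at the angles $\alpha,\beta$, by a monic polynomial whose roots form a subset of $\Z[i]$ of diameter at most $D$. Our main result (Theorems~\ref{thm:upper} and~\ref{thm:lower}) is that
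$$\frac{n-1}{6\eps}\ \le\ G(n;\alpha,\beta)\ \le\ \frac{Cn}{\eps},$$
where $C$ is an absolute constant, which we do not compute. The upper bound always holds, and the lower bound holds whenever $n\ge1/\eps$. For Gauss's pair of curves, then, a grid of side proportional to $n$ is both necessary and sufficient. We prove these bounds in Savitt's setting of finitely many angles, with $\eps$ the smallest gap between them and with the same constants.

The upper bound takes the existence theorem of \cite{MSS} as its starting point. We vary the absolute values of the critical values of a realizing polynomial until its roots are, in a suitable sense, all equally far apart, and we then round the roots. That the first step can be carried out follows from a lemma of Knaster--Kuratowski--Mazurkiewicz type for ultrametrics. Its proof uses the description of ultrametrics by chains of partitions (see \cite{AK}) and the spheres that trees define in the partition lattice (see \cite{Bjorner}). The one deep analytic ingredient is a weak-type inequality for Cauchy transforms that follows from work of Tolsa \cite{Tolsa} and of Nazarov, Treil and Volberg \cite{NTV}. The lower bound needs only the Schwarz--Pick lemma.

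Section~\ref{sec:crit} fixes notation and explains how to deform a polynomial without changing its matchings. Section~\ref{sec:ultra} contains the lemma on ultrametrics and its application to disk packings. The upper and lower bounds are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:neck} draws a consequence for necklaces and records a question that remains open.

%=========================================================
\section{Matchings and critical values}\label{sec:crit}

Unless we say otherwise, polynomials are monic of degree $n\ge2$. We write $D(w,R)$ for the open disk of center $w$ and radius $R$, and $\diam f$ for the diameter of the set of roots of $f$. For $a\in\C^n$ we put $f_a(z)=\prod_k(z-a_k)$. All constants implied by $O(\cdot)$ are absolute.

We recall the following from \cite[Sections 1 and 2]{MSS}. The curve $C_\theta(f)=f^{-1}(e^{i\theta}\R)$ is singular exactly when a critical value of $f$ lies on the line $e^{i\theta}\R$; we then call $\theta$ a \emph{singular angle} of $f$. Otherwise the curve has $n$ components, each mapped homeomorphically onto that line. Taking $\theta\in[0,\pi)$, their $2n$ ends go to infinity in the directions $(k\pi+\theta)/n$, for $0\le k\le 2n-1$. Pairing the two ends of each component gives a noncrossing matching $M(f,\theta)$ on $\{0,\dots,2n-1\}$.

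A \emph{basketball of order $n$} consists of noncrossing matchings on the even and on the odd elements of $\{0,\dots,4n-1\}$, such that each even pair crosses exactly one odd pair. For nonsingular angles $0\le\alpha<\beta<\pi$, the basketball $B(f,\alpha,\beta)$ is obtained by relabeling $M(f,\alpha)$ by $k\mapsto2k$ and $M(f,\beta)$ by $k\mapsto 2k+1$.

\begin{defn}
Let $\Theta\subset\R/\pi\Z$ be a finite set with at least two elements. Its \emph{gap} $\eps\in(0,\pi/2]$ is the least distance between two of them. A polynomial is \emph{$\Theta$-regular} if it has no singular angle in $\Theta$; its roots are then simple. Two $\Theta$-regular polynomials $f,g$ are \emph{$\Theta$-equivalent} if $M(f,\theta)=M(g,\theta)$ for all $\theta\in\Theta$.
\end{defn}

By the Inverse Basketball Theorem, the $\{\alpha,\beta\}$-equivalence classes correspond bijectively to the basketballs of order $n$. For larger sets $\Theta$ the classes are described in \cite[Section~3]{Savitt}. The next lemma is standard.

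\begin{lemma}\label{lem:const}
Let $f_t$, $0\le t\le1$, be a continuous path of polynomials, none of which has $\theta$ as a singular angle. Then $M(f_0,\theta)=M(f_1,\theta)$.
\end{lemma}

\begin{proof}
The map $(t,z)\mapsto(t,e^{-i\theta}f_t(z))$ from $\{(t,z): z\in C_\theta(f_t)\}$ to $[0,1]\times\R$ is a proper local homeomorphism, hence a trivial covering. Its sheets give continuous functions $z_1(t,s),\dots,z_n(t,s)$ which, for fixed $t$, parameterize the components of $C_\theta(f_t)$. As $s\to\pm\infty$ we have $z_j(t,s)^n/(se^{i\theta})\to1$ uniformly in $t$. So for large $|s|$ the argument of $z_j(t,s)$ is close to one of the $2n$ asymptotic directions, and by continuity this direction is independent of $t$.
\end{proof}

To produce such paths we move the critical values. Let $X=\{a\in\C^n:\sum a_k=0\}$, and let $L(a)$ be the multiset of the $n-1$ critical values of $f_a$. We use the basic properties of the Lyashko--Looijenga map (\cite{Looijenga}; see also \cite[Section~5.1]{LZ}): \emph{the map $L$ on $X$ is proper, has finite fibers, and is a covering over the multisets of $n-1$ distinct nonzero numbers.}

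Call $f$ \emph{generic} if its $n-1$ critical values are nonzero and have distinct arguments modulo $2\pi$.

\begin{lemma}\label{lem:generic}
If $\Theta$ has gap $\eps$, then every $\Theta$-regular polynomial is $\Theta$-equivalent to a generic polynomial whose singular angles are at distance at least $\eps/4$ from $\Theta$.
\end{lemma}

\begin{proof}
The lines $e^{i\theta}\R$, $\theta\in\Theta$, cut the plane into open sectors of angle at least $\eps$, and these contain the critical values. After a translation of the variable and a small perturbation, the roots sum to zero and the critical values are distinct. Move the critical values one at a time within their sectors, avoiding collisions, until their arguments are distinct and each is within $\eps/4$ of the bisector of its sector. Lift this path through $L$ and apply Lemma~\ref{lem:const}.
\end{proof}

A \emph{radial deformation} of a generic polynomial $f$ is a polynomial joined to $f$ by a path along which each critical value stays on a fixed open ray from the origin. It has the same singular angles as $f$ and, by Lemma~\ref{lem:const}, the same matching at every other angle. Translating the roots, or multiplying them by a positive number, gives a radial deformation.

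The ways in which radial deformations can degenerate are recorded by a tree, essentially the Newtonian graph of Shub, Tischler and Williams \cite{STW}. Let
$$\Delta=\Big\{r\in[0,\infty)^{n-1}:\ \sum r_e=1\Big\}.$$

\begin{prop}\label{prop:simplex}
Let $f$ be generic. There are a continuous map $a:\Delta\to X$ and a tree on $\{1,\dots,n\}$, with edges $\{k_e,l_e\}$ for $1\le e\le n-1$, such that:
\begin{enumerate}
\item if all $r_e>0$, then $f_{a(r)}$ is a radial deformation of $f$;
\item if $r_e=0$, then $a_{k_e}(r)=a_{l_e}(r)$;
\item the numbers $a_1(r),\dots,a_n(r)$ are never all equal.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that the roots of $f$ sum to zero. Let $v_1,\dots,v_{n-1}$ be the critical values. The open orthant $(0,\infty)^{n-1}$ is simply connected, so on it the map $r\mapsto\{r_ev_e\}$ lifts through $L$ to a continuous map $a$ with $f_{a(1,\dots,1)}=f$. This gives (1).

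Let $r^*$ be a boundary point of the orthant. The intersections of the orthant with small balls about $r^*$ are connected, and their images under $a$ are bounded because $L$ is proper. Hence the set of limit points of $a(r)$ as $r\to r^*$ is nonempty and connected. It lies in a fiber of $L$, so it is a single point. Thus $a$ extends continuously to the closed orthant. For $r\in\Delta$ some critical value $r_ev_e$ is nonzero, which gives (3).

For $r$ in the open orthant, $r_ev_e$ is the only critical value of $f_{a(r)}$ on the segment $[0,r_ev_e]$, and a single simple critical point lies over it. The component of the preimage of this segment through that critical point is an arc joining two roots $a_{k_e}(r)$ and $a_{l_e}(r)$. The pair $\{k_e,l_e\}$ is locally constant in $r$, hence constant. The loop that follows the segment, circles $r_ev_e$ and returns to $0$ permutes the roots by the transposition $(k_e\ l_e)$. These $n-1$ transpositions generate the monodromy group, which is transitive. So the pairs are the edges of a tree.

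Finally, $|f_{a(r)}|\le r_e|v_e|$ on the arc, so each of its points is within $(r_e|v_e|)^{1/n}$ of a root. The arc therefore has diameter at most $2n(r_e|v_e|)^{1/n}$, and (2) follows by continuity.
\end{proof}

%=========================================================
\section{Combinatorics of ultrametrics}\label{sec:ultra}

By an \emph{ultrametric} on $\{1,\dots,n\}$ we mean a symmetric function $d\ge0$ with $d(k,k)=0$ and $d(j,l)\le\max(d(j,k),d(k,l))$. Distinct points are allowed to be at distance zero.

\begin{lemma}\label{lem:kkm}
Fix a tree on $\{1,\dots,n\}$ with edges $\{k_e,l_e\}$. Let $d_r$ be a nonzero ultrametric depending continuously on $r\in\Delta$, and suppose that $d_r(k_e,l_e)=0$ whenever $r_e=0$. Then there is an $r\in\Delta$ for which the distances $d_r(k,l)$, $k\ne l$, are all equal.
\end{lemma}

\begin{proof}
We may assume $n\ge3$. Let $\UU$ be the space of ultrametrics with maximum value $1$. Dividing $d_r$ by its maximum gives a continuous map $\Phi:\Delta\to\UU$.

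For a partition $P$ of $\{1,\dots,n\}$, let $d_P(k,l)$ be $0$ if $k,l$ lie in the same block and $1$ otherwise. If $d\in\UU$ and $0\le t<1$, the relation $d(k,l)\le t$ defines a partition $P(t)$ with at least two blocks, and $d=\int_0^1d_{P(t)}\,dt$. Thus $d$ is a convex combination of the $d_P$ along a chain of partitions, and both the chain and the weights are determined by $d$. Conversely, every such combination is in $\UU$. This makes $\UU$ a simplicial complex whose simplices are the chains of partitions with at least two blocks. It is a cone whose apex $d^\circ$ is the ultrametric with all distances equal to $1$. Its base $\UU'$ consists of the chains of partitions having between $2$ and $n-1$ blocks, and has dimension $n-3$. We must show that $\Phi$ takes the value $d^\circ$.

Let $S$ be a nonempty proper subset of the edges. Let $\Delta_S$ be the face of $\Delta$ on which $r_e=0$ for all $e\in S$, and let $P_S$ be the partition into the components of the forest with edge set $S$. The partitions equal to or coarser than $P_S$ span a subcomplex $\UU_S\subset\UU'$. It is a cone with apex $P_S$, hence contractible, and by hypothesis $\Phi(\Delta_S)\subset\UU_S$.

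Sending the barycenter of each $\Delta_S$ to $P_S$ defines a simplicial map $\iota$ from the barycentric subdivision of $\partial\Delta$ to $\UU'$, and again $\iota(\Delta_S)\subset\UU_S$. Since $\UU_{S'}\subset\UU_S$ for $S'\supset S$, we can build a homotopy from $\Phi|_{\partial\Delta}$ to $\iota$ one face at a time, in order of dimension, keeping $\Delta_S$ inside the contractible set $\UU_S$.

Distinct sets of edges of a tree give distinct partitions, so $\iota$ embeds the $(n-3)$-sphere $\partial\Delta$ as a subcomplex of $\UU'$. As $\UU'$ has no simplices of higher dimension, this sphere is nonzero in reduced homology. Hence $\Phi|_{\partial\Delta}$ does not extend to a map $\Delta\to\UU'$. But if $\Phi$ omitted $d^\circ$, then projecting away from the apex would give such an extension.
\end{proof}

We apply the lemma to ultrametrics that measure the height of the lowest pass between two roots. For $a\in\C^n$, let $\rho_a(z)=\min_k|z-a_k|$.

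\begin{defn}
A \emph{gauge} is a real function $\omega_a(z)$, jointly continuous in $(a,z)\in\C^n\times\C$, such that $\rho_a/n\le\omega_a\le\rho_a$ and $\omega_{ta}(tz)=t\,\omega_a(z)$ for $t>0$. Given a gauge, put
$$d_a(k,l)=\inf_\Gamma\ \max_{z\in\Gamma}\ \omega_a(z),$$
where $\Gamma$ ranges over the paths from $a_k$ to $a_l$.
\end{defn}

\begin{prop}\label{prop:equal}
Fix a gauge. Every generic polynomial has a radial deformation $f_a$ with $d_a(k,l)=1$ for all $k\ne l$. The roots of $f_a$ are at mutual distance at least $2$.
\end{prop}

\begin{proof}
Concatenation of paths shows that $d_a$ is an ultrametric. Moreover,
\begin{equation}\label{eq:compare}
\frac{|a_k-a_l|}{2n^2}\ \le\ d_a(k,l)\ \le\ \frac{|a_k-a_l|}{2}.
\end{equation}
The upper bound comes from the straight segment. For the lower bound, a path on which $\omega_a\le t$ is covered by the $n$ closed disks of radius $nt$ about the roots, so it has diameter at most $2n^2t$.

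Next, $d_a$ is continuous in $a$. Indeed, for $a$ in a bounded set, the paths that come within $1$ of the infimum lie in a fixed compact set, where the gauge is uniformly continuous. Prolong such a path by the segments $[a_k',a_k]$ and $[a_l,a_l']$, on which $\omega_{a'}\le|a-a'|$. This gives $d_{a'}(k,l)\le d_a(k,l)+o(1)$ uniformly as $|a-a'|\to0$, and the roles of $a$ and $a'$ can be exchanged.

Now take the map $a(r)$ of Proposition~\ref{prop:simplex}. By \eqref{eq:compare}, the ultrametrics $d_{a(r)}$ satisfy the hypotheses of Lemma~\ref{lem:kkm}. So for some $r$ all distances are equal and positive. No $r_e$ can then vanish, so $f_{a(r)}$ is a radial deformation of the given polynomial. Rescale its roots to make the common distance $1$. The last assertion follows from \eqref{eq:compare}.
\end{proof}

The simplest gauge already says something about basketballs.

\begin{cor}\label{cor:packing}
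Every $\Theta$-equivalence class contains a polynomial whose roots are the centers of closed unit disks with disjoint interiors and connected union. In particular, the largest distance between two of its roots is at most $n-1$ times the smallest.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:generic} and then Proposition~\ref{prop:equal} with $\omega_a=\rho_a$. The closed disks of radius $t$ about the roots have connected union for every $t>1$, and hence for $t=1$.
\end{proof}

%=========================================================
\section{The Inverse Basketball Theorem on a grid}\label{sec:upper}

Our upper bound uses nothing about $\Z[i]$ except that it has no large holes.

\begin{thm}\label{thm:upper}
There is an absolute constant $C$ with the following property. Let $\Lambda\subset\C$ meet every closed disk of radius $1$, and let $\Theta$ have gap $\eps$. Then every $\Theta$-regular polynomial of degree $n$ is $\Theta$-equivalent to one whose roots lie in $\Lambda\cap D(0,Cn/\eps)$.

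In particular, if $0\le\alpha<\beta<\pi$ and $\eps=\min(\beta-\alpha,\pi-\beta+\alpha)$, then every basketball of order $n$ equals $B(f,\alpha,\beta)$ for a monic polynomial $f$ whose roots are Gaussian integers of absolute value less than $Cn/\eps$.
\end{thm}

Here is the idea. Suppose that each root $a_k$ moves with velocity $\xi_k$. The logarithm of the critical value at a critical point $c$ then moves with velocity $-\sum_k\xi_k/(c-a_k)$. We can afford to move the roots by a small multiple of $\eps$ if the critical points keep away from the roots and the $\xi_k$ are chosen so that these sums cancel. So we want a realization of diameter $O(n)$ whose critical points are at distance bounded below from its roots. Corollary~\ref{cor:packing} does not supply one.

\begin{example}
The roots of $z(z-2)\cdots(z-2n+2)$ are the centers of a connected packing of unit disks. Its smallest critical point $c$ satisfies $1/c=\sum_{k=1}^{n-1}1/(2k-c)$, so $c$ is of order $1/\log n$.
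\end{example}

The remedy is to build the logarithmic derivative into the gauge. The diameter is then harder to control, and for this we need the following known result.

\begin{thm}[Tolsa; Nazarov, Treil and Volberg]\label{thm:weak}
There is an absolute constant $A$ such that every compact connected set $K\subset\C$ carries a positive measure $\sigma$ satisfying $\sigma(K)\ge\diam(K)/A$, $\sigma(D(w,R))\le R$ for every disk, and
$$\sigma\Big\{z:\ \Big|\sum_{k=1}^n\frac1{z-a_k}\Big|>\lambda\Big\}\le\frac{An}{\lambda}$$
for all $n$, all $a\in\C^n$ and all $\lambda>0$.
\end{thm}

This statement is assembled as follows. The analytic capacity of a compact connected set is at least a quarter of its diameter. By \cite[Theorem~1.1]{Tolsa}, analytic capacity is comparable to the capacity $\gamma_+$. In turn, $\gamma_+(K)$ is comparable to the supremum of $\sigma(K)$ over the measures $\sigma$ on $K$ that have the stated growth and for which the Cauchy transform has norm at most $1$ on $L^2(\sigma)$ \cite[Chapter~4]{TolsaBook}. For such $\sigma$, the Cauchy transform is bounded from finite measures to weak $L^1(\sigma)$ with an absolute constant \cite{NTV}. The displayed inequality is the case of a sum of $n$ unit point masses.

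\begin{prop}\label{prop:good}
Every generic polynomial has a radial deformation $f_a$ with the following properties:
\begin{enumerate}
\item $|a_k-a_l|\ge2$ for $k\ne l$;
\item $\big|\sum_{l\ne k}1/(z-a_l)\big|\le5$ for $z\in D(a_k,1/4)$;
\item every disk of radius $R\ge1$ contains at most $28R$ roots;
\item $|a_k|=O(n)$ for all $k$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $F(z)=f_a'(z)/f_a(z)=\sum_k1/(z-a_k)$, and define
$$\omega_a(z)=\frac{1}{\max\big(1/\rho_a(z),\ |F(z)|\big)},$$
with $\omega_a=0$ at the roots. Since $|F|\le n/\rho_a$, we have $\rho_a/n\le\omega_a\le\rho_a$. This also gives joint continuity where $\rho_a(z)=0$, and continuity elsewhere is clear. So $\omega$ is a gauge. Choose $a$ by Proposition~\ref{prop:equal}; then (1) holds.

The rational function $g=1/F$ has a pole at infinity and vanishes exactly at the $a_k$, with $g'(a_k)=1$. It maps each component of the set $\{|g|<1\}$ properly onto the unit disk, so each component contains a root. No component contains two roots $a_k,a_l$, because a path joining them inside it would give $d_a(k,l)<1$. Hence $g$ maps the component $V_k$ containing $a_k$ conformally onto the unit disk. By Koebe's one-quarter theorem, $V_k\supset D(a_k,1/4)$. On $\partial V_k$ we have $|F|=1$ and $1/|z-a_k|\le4$, so the maximum principle gives
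$$\Big|F(z)-\frac1{z-a_k}\Big|\le5\qquad\text{on }V_k .$$
This proves (2).

Outside the $V_k$ we have $|F|\le1$. Therefore $|F|\le5+1/\rho_a$ everywhere. In particular $|F|\le6+1/|z-a_k|$ on $D(a_k,1)$, and $|F|\le6$ outside these disjoint unit disks. Suppose that $D(w,R)$ contains $m$ roots, with $R\ge1$. By the argument principle, the integral of $|F|$ around the circle $|z-w|=t$ is at least $2\pi m$ for almost every $t\in(R,2R)$. At most $(2R+2)^2\le16R^2$ of the unit disks meet $D(w,2R)$. Integrating over $t$, we find
$$2\pi mR\ \le\ \iint_{D(w,2R)}|F|\ \le\ 6\cdot4\pi R^2+16R^2\cdot2\pi\ =\ 56\pi R^2 ,$$
which is (3).

Finally, let $a_k,a_l$ be two roots at distance $\diam f_a$. Since $d_a(k,l)=1$, they are joined by a path $K$ on which $\omega_a<2$. Every point of $K$ either lies in one of the disks $D(a_j,2)$ or satisfies $|F|>1/2$. With $\sigma$ as in Theorem~\ref{thm:weak},
$$\frac{\diam f_a}{A}\ \le\ \sigma(K)\ \le\ 2n+2An .$$
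Translating one root to the origin gives (4).
\end{proof}

We turn to the rounding. To make the errors cancel, we visit the roots in an order that respects dyadic squares and carry the accumulated error forward. This device is familiar from digital halftoning along space-filling curves \cite{WN}.

\begin{lemma}\label{lem:round}
Let $a$ satisfy (1) and (3) of Proposition~\ref{prop:good}, let $\Lambda$ be as in Theorem~\ref{thm:upper}, and let $h>0$. There are $\xi_1,\dots,\xi_n\in\C$ with $|\xi_k|\le h$ and $a_k+\xi_k\in\frac h2\Lambda$ such that
$$\sum_k\frac{\xi_k}{z-a_k}=O(h)\qquad\text{whenever }\rho_a(z)\ge\tfrac1{10}.$$
\end{lemma}

\begin{proof}
By a \emph{square} we mean a half-open dyadic square of side $2^j$, $j\ge0$, that contains at least one root. Any two squares are nested or disjoint, so we can number the roots in such a way that those in each square are consecutive. The set $\frac h2\Lambda$ meets every closed disk of radius $h/2$. We may therefore choose $\xi_1,\xi_2,\dots$ in turn so that $a_k+\xi_k\in\frac h2\Lambda$ and $|\xi_1+\dots+\xi_k|\le h/2$. Then $|\xi_k|\le h$, and the sum $\xi(Q)=\sum_{a_k\in Q}\xi_k$ satisfies $|\xi(Q)|\le h$ for every square $Q$.

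Fix $z$ with $\rho_a(z)\ge1/10$. A square $Q$ of side $1$ contains exactly one root; call it $p_Q$. For a larger square, let $p_Q$ be a corner farthest from $z$. In either case, if $Q$ has side $2^j$ then $|z-p_Q|\ge2^j/10$. Let $Q'$ be the square of side $2^{j+1}$ containing $Q$, and put
$$u_Q=\frac1{z-p_Q}-\frac1{z-p_{Q'}} .$$
Since $|z-p_{Q'}|\ge|z-p_Q|$ and $|p_Q-p_{Q'}|\le3\cdot2^j$, we have $|u_Q|\le3\cdot2^j/|z-p_Q|^2$. The sum of $u_Q$ over the squares containing $a_k$ telescopes to $1/(z-a_k)$. Hence
$$\Big|\sum_k\frac{\xi_k}{z-a_k}\Big|=\Big|\sum_Q\xi(Q)u_Q\Big|\le h\sum_Q|u_Q| .$$

For integers $s\ge j\ge0$, consider the squares of side $2^j$ with $2^s\le10|z-p_Q|<2^{s+1}$. Each has $|u_Q|=O(2^{j-2s})$ and lies in $D(z,2^{s+1})$. Their number is $O(4^{s-j})$ by comparing areas, and $O(2^s)$ because each contains a root. It is therefore
$$O\big((4^{s-j})^{3/4}(2^s)^{1/4}\big)=O\big(2^{7s/4-3j/2}\big).$$
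These squares contribute $O(2^{-s/4-j/2})$ to $\sum_Q|u_Q|$, and the sum over $s$ and $j$ converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:generic} and Proposition~\ref{prop:good}, the given class contains a polynomial $f_a$ that has properties (1)--(4) and whose singular angles are at distance at least $\eps/4$ from $\Theta$. Let $h=\kappa\eps$, where $\kappa>0$ is an absolute constant, small enough that $h\le1/20$ and subject to two further conditions below. Choose the $\xi_k$ by Lemma~\ref{lem:round}, and for $0\le t\le1$ put
$$g_t(z)=\prod_k(z-a_k-t\xi_k).$$
Each $g_t$ has simple roots. If $|z-a_k|\ge1/10$, then
$$\Big|\frac1{z-a_k-t\xi_k}-\frac1{z-a_k}\Big|\le\frac{2h}{|z-a_k|^2}.$$
Summing over dyadic annuli about $z$ and using property (3), we obtain, for every $z$,
\begin{equation}\label{eq:perturb}
\sum_{k:\ |z-a_k|\ge1/10}\Big|\frac1{z-a_k-t\xi_k}-\frac1{z-a_k}\Big|=O(h).
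\end{equation}

\claim If $\kappa$ is small enough, every critical point $c$ of $g_t$ has $\rho_a(c)\ge1/10$.

Suppose that $|z-a_k|<1/10$ and $g_t(z)\ne0$. Then $|z-a_k-t\xi_k|\le3/20$, and property (2) together with \eqref{eq:perturb} gives
$$\Big|\frac{g_t'(z)}{g_t(z)}\Big|\ge\frac{20}3-5-O(h)>0 .$$
The roots of $g_t$ are not critical points either, so the claim holds.

\smallskip
The coefficients of $g_t'$ are polynomials in $t$, and the leading one is constant. So the critical points can be written as continuous functions $c_e(t)$, each differentiable except at finitely many $t$. The critical values $v_e(t)=g_t(c_e(t))$ are nonzero, and since $g_t'(c_e(t))=0$ the chain rule gives
$$\frac{v_e'(t)}{v_e(t)}=-\sum_k\frac{\xi_k}{c_e(t)-a_k-t\xi_k}.$$
By the claim, Lemma~\ref{lem:round} and \eqref{eq:perturb}, the right side is $O(h)+O(h^2)=O(\kappa\eps)$. If $\kappa$ is small enough, $\arg v_e(t)$ therefore stays within $\eps/8$ of $\arg v_e(0)$. Every $g_t$ is then $\Theta$-regular, and $g_1$ is $\Theta$-equivalent to $g_0=f_a$ by Lemma~\ref{lem:const}.

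Multiplying the roots of $g_1$ by $2/h$ does not change its class. The new roots lie in $\Lambda$ and have absolute value $O(n/h)=O(n/\eps)$. For the last assertion of the theorem, take $\Lambda=\Z[i]$ and $\Theta=\{\alpha,\beta\}$, and start from the realization given by \cite[Theorem~3.1]{MSS}.
\end{proof}

%=========================================================
\section{Nested matchings and the lower bound}\label{sec:lower}

Let $G(n;\Theta)$ be the least $D$ such that every $\Theta$-equivalence class in degree $n$ contains a polynomial $f$ with roots in $\Z[i]$ and $\diam f\le D$. Theorem~\ref{thm:upper} shows that $G(n;\Theta)=O(n/\eps)$. This cannot be improved.

\begin{thm}\label{thm:lower}
Let $n\ge2$ and $0<\eps\le\pi/2$.
\begin{enumerate}
\item If $n\ge1/\eps$, then $G(n;\Theta)\ge(n-1)/(6\eps)$ for every $\Theta$ with gap $\eps$.
\item For all $n$ and $\eps$, there is a pair $\Theta=\{\alpha,\beta\}$ with gap $\eps$ such that $G(n;\Theta)\ge(n-1)/(3\eps)$.
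\end{enumerate}
\end{thm}

We will find a class that forces the roots to lie nearly on a line, and tilt this line slightly off the horizontal, where all lattice vectors are long. The class is built from the \emph{nested matching}
$$N=\big\{\{j,\,2n-1-j\}:\ 0\le j\le n-1\big\}.$$
For $0<\theta<\pi$, the ends of $C_\theta(f)$ labeled $0,\dots,n-1$ point into the upper half-plane and the others into the lower. Thus $N$ is the only noncrossing matching in which every component runs from one half-plane to the other.

\begin{example}\label{ex:real}
If $f$ has $n$ distinct real roots, its critical values are real and nonzero. For $0<\theta<\pi$, each component of $C_\theta(f)$ meets the real axis only at the root it contains, and crosses it transversally there. Hence $M(f,\theta)=N$.
\end{example}

The example has an approximate converse.

\begin{prop}\label{prop:cone}
Let $0<\eta<\pi/2$, and suppose that $M(f,\eta)=M(f,\pi-\eta)=N$. Then any two roots $z,w$ of $f$ satisfy
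$$|\Re(z-w)|\ge|z-w|\cos\eta .$$
\end{prop}

\begin{proof}
For fixed real $y$, write $f(x+iy)=U(x)+iV(x)$, where $U$ and $V$ are polynomials in $x$ with real coefficients. For $0<\theta<\pi$ the real polynomial
$$P_\theta=V\cos\theta-U\sin\theta$$
has degree $n$ and leading coefficient $-\sin\theta$. Its real zeros give the points of $C_\theta(f)$ at height $y$.

\claim For every $y$ and every $\theta\in[\eta,\pi-\eta]$, all zeros of $P_\theta$ are real.

Let $A_j$ and $B_j$ be the components of $C_\eta(f)$ and $C_{\pi-\eta}(f)$ with ends $j$ and $2n-1-j$. Each of the $n$ curves $A_j$ meets every horizontal line, and since $P_\eta$ has degree $n$ it does so exactly once. The same holds for the $B_j$. So these curves are graphs $x=s_j(y)$ and $x=t_j(y)$ of continuous functions. The ends of $A_j$ and of $B_j$ have directions
$$\frac{j\pi+\eta}n,\ \ -\frac{(j+1)\pi-\eta}n\qquad\text{and}\qquad\frac{(j+1)\pi-\eta}n,\ \ -\frac{j\pi+\eta}n$$
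respectively. Hence $s_j-t_j$ is positive for large positive $y$ and negative for large negative $y$, and $A_j$ meets $B_j$. These $n$ intersections account for all the roots of $f$, so $A_j$ does not meet $B_l$ for $l\ne j$. The order of the curves for large $y$ now shows that
$$\min(s_j,t_j)>\max(s_{j+1},t_{j+1})\qquad\text{for all }y\text{ and }0\le j\le n-2.$$
For given $y$, choose $n+1$ real points, one between each two consecutive pairs $\{s_j,t_j\}$ and one beyond each extreme pair. At these points $P_\eta$ and $P_{\pi-\eta}$ have the same signs, and the signs alternate. For $\eta\le\theta\le\pi-\eta$, the polynomial $P_\theta$ is a nonzero combination of these two with nonnegative coefficients. It therefore changes sign $n$ times, which proves the claim.

\smallskip
We may assume that $\Im z>\Im w$, and we take $y=\frac12(\Im z+\Im w)$. By the claim, $U=-P_{\pi/2}$ has no zeros off the real axis, and $T=V/U$ maps the upper half-plane holomorphically into
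$$\Omega=\C\setminus\{t\in\R:\ |t|\ge\tan\eta\}.$$
The identity $f(x+iy)=U(x)+iV(x)$ holds for complex $x$ too, so $T=i$ at $z-iy$ and at $w-iy$. The points $x_1=z-iy$ and $x_2=\overline{w-iy}$ lie in the upper half-plane, and $T(x_1)=i$, $T(x_2)=-i$.

The function $s\mapsto2s\tan\eta/(1+s^2)$ maps the unit disk conformally onto $\Omega$. It takes $\pm i\tau$ to $\pm i$, where $\tau=\tan(\pi/4-\eta/2)$. The pseudohyperbolic distance between $i\tau$ and $-i\tau$ is $2\tau/(1+\tau^2)=\cos\eta$. So the Schwarz--Pick lemma gives
$$\cos\eta\ \le\ \frac{|x_1-x_2|}{|x_1-\overline{x_2}|}\ =\ \frac{|\Re(z-w)|}{|z-w|},$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $\eta=\eps/2$, and let $\gamma-\eta$, $\gamma+\eta$ be two elements of $\Theta$ at distance $\eps$. Let $\phi$ be any real number with $n\phi\equiv\gamma\pmod\pi$. For a polynomial $f$, the polynomial $f^\phi(z)=e^{-in\phi}f(e^{i\phi}z)$ is monic, and
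$$C_\theta(f^\phi)=e^{-i\phi}\,C_{\theta+\gamma}(f).$$
Choose $p$ with $n$ distinct roots on the line $e^{i\phi}\R$. Its only singular angle is $\gamma$, so it is $\Theta$-regular. Let $f$ be $\Theta$-equivalent to $p$. Then $f^\phi$ and $p^\phi$ have the same matchings at the angles $\eta$ and $\pi-\eta$, and by Example~\ref{ex:real} both matchings are $N$.

Number the roots $a_k$ of $f$ so that $\Re(e^{-i\phi}a_k)$ increases. By Proposition~\ref{prop:cone}, each difference $a_{k+1}-a_k$ has an argument in $[\phi-\eta,\phi+\eta]$. Projecting on the direction $e^{i\phi}$ gives
\begin{equation}\label{eq:chain}
\diam f\ \ge\ \cos\eta\sum_{k=1}^{n-1}|a_{k+1}-a_k| .
\end{equation}

A nonzero Gaussian integer with an argument in $(0,b]$ has absolute value at least $1/b$. This is trivial if $b\ge1$, and otherwise it holds because the imaginary part is at least $1$. Since $\cos\eta\ge1/\sqrt2$, we conclude that
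$$G(n;\Theta)\ \ge\ \frac{n-1}{\sqrt2\,(\phi+\eta)}\qquad\text{provided that }\phi>\eta .$$
For (1), the admissible values of $\phi$ are spaced $\pi/n$ apart, so we can take $\eta<\phi\le\eta+\pi/n$. Then $\phi+\eta\le(1+\pi)\eps$, and $\sqrt2\,(1+\pi)<6$. For (2), take $\Theta=\{n\eps-\eta,\,n\eps+\eta\}$ and $\phi=\eps$, so that $\sqrt2\,(\phi+\eta)<3\eps$.
\end{proof}

\begin{remark}
Inequality \eqref{eq:chain} does not use the lattice. For every polynomial in the class of $p$, it shows that the largest distance between two roots is at least $(n-1)\cos(\eps/2)$ times the smallest. So the ratio $n-1$ in Corollary~\ref{cor:packing} is within a factor $\sqrt2$ of the truth for every $\Theta$, and it is exactly the best bound valid for all $\Theta$.
\end{remark}

\begin{remark}
Some hypothesis such as $n\ge1/\eps$ is needed in part (1) of Theorem~\ref{thm:lower}. The class of a quadratic is determined by the sector containing its critical value $-(a_1-a_2)^2/4$. If $\Theta=\{\arg(3+4i)\pm\eps/2\}$, the choices $a_1-a_2=1,\ i,\ 2+i,\ -1+2i$ reach all four sectors. Hence $G(2;\Theta)\le\sqrt5$, however small $\eps$ may be.
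\end{remark}

%=========================================================
\section{Necklaces on a grid}\label{sec:neck}

Suppose that $f$ has simple roots and $n-1$ distinct singular angles in $(0,\pi)$. The matching $M(f,\theta)$ is constant on each of the $n$ intervals into which these angles divide $(0,\pi)$, and the resulting sequence $(M_1,\dots,M_n)$ is the necklace of $f$. Abstractly, a \emph{necklace of order $n$} is a sequence of $n$ noncrossing matchings on $\Z/2n\Z$ in which consecutive terms have exactly $n-2$ pairs in common, and $M_n$ is obtained from $M_1$ by subtracting $1$ from every label. Answering a question from \cite{MSS}, Savitt \cite{Savitt} proved that every necklace comes from a polynomial. Our upper bound makes this quantitative as well.

\begin{cor}
Every necklace of order $n$ is the necklace of a monic polynomial whose roots are Gaussian integers of absolute value $O(n^2)$.
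\end{cor}

\begin{proof}
Savitt shows that for every necklace and any angles $0<\theta_1<\dots<\theta_n<\pi$, some $f$ has $M(f,\theta_j)=M_j$ for all $j$. Take $\theta_j=j\pi/(n+1)$ and apply Theorem~\ref{thm:upper} with $\eps=\pi/(n+1)$. Since $M_j\ne M_{j+1}$, the resulting polynomial has a singular angle in each of the $n-1$ intervals $(\theta_j,\theta_{j+1})$. It can have no others, so its necklace is $(M_1,\dots,M_n)$.
\end{proof}

Theorem~\ref{thm:lower} shows that $n^2$ is the right order for prescribing matchings at the $n$ fixed angles $\theta_j$. A necklace, however, records only the order in which the matchings occur. We do not know whether the freedom to choose the angles allows every necklace to be realized on a grid of side $o(n^2)$.

%=========================================================
\end{document}
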